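\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\algb}{\mathfrak{B}}
\newcommand{\algm}{\mathfrak{M}}
\newcommand{\algn}{\mathfrak{N}}
\newcommand{\algr}{\mathfrak{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\intn}{\operatorname{int}}

\begin{document}

\title[Separable measures on Boolean algebras]{On the recognition and isomorphism problems for separable measures on Boolean algebras}
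\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Boolean algebra supports a separable finitely additive measure if and only if its nonzero elements are covered by countably many families, each of which has a positive intersection number and is ccc as a partial order. This solves the recognition problem for separable measures, which goes back to Talagrand's work of 1980, and it describes the subalgebras of the Random algebra. We give similar criteria for non-atomic measures and for every Maharam type.

We also answer the questions of Borodulin-Nadzieja and D\v{z}amonja on the complexity of metric isomorphism. For strictly positive non-atomic measures on the Cantor algebra, isomorphism is Borel complete and embeddability is a complete analytic quasi-order. For strictly positive measures on a countable superatomic algebra, isomorphism is Borel exactly when the third derivative of the Stone space is empty.
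\end{abstract}

\maketitle

\section{Introduction}

By Maharam's theorem \cite{Maharam}, an atomless probability algebra splits into countably many pieces, each determined by its measure and by one cardinal, its type. Nothing of the kind is available for finitely additive measures, and in her commentary in the Scottish Book \cite{Scottish} Maharam called for a structure theory of them. This involves two problems. One is to recognize the Boolean algebras which support a measure of a given kind. The other is to decide when two measures are isomorphic.

The model for a recognition theorem is due to Kelley \cite{Kelley}: an algebra supports a measure if and only if its nonzero elements are covered by countably many families with positive intersection numbers. Kelley's condition does not control the type of the measure, and the first case, that of separable measures, has remained open. It asks for an internal description of the subalgebras of the Random algebra. Talagrand \cite{Talagrand} placed this class between the $\sigma$-centred algebras and the \emph{approximable} ones. By a theorem of M\"agerl and Namioka \cite{MN}, the latter are those for which the intersection numbers in Kelley's condition can be taken arbitrarily close to $1$. Talagrand showed under $\mathsf{CH}$ that approximability is not sufficient, and D\v{z}amonja and Plebanek \cite{DzP} showed it in $\mathsf{ZFC}$. D\v{z}amonja \cite{MRP} singled out the problem, under the name MRP(separable), as a first step in Maharam's programme. She suggested that a solution would probably need conditions linking different pieces of the covering. Later Borodulin-Nadzieja and D\v{z}amonja \cite{BD} characterized the algebras that support a non-atomic measure with the stronger property of uniform regularity. They pointed out that no characterization was known for separable measures, non-atomic or not.

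We solve this problem by adding one clause to Kelley's condition. Theorem \ref{main} says that
\begin{quote}
\emph{a Boolean algebra supports a separable measure if and only if its nonzero elements are covered by countably many families $\FF_n$ such that each $\FF_n$ has a positive intersection number, and among any uncountably many members of $\FF_n$ there are two whose meet belongs to $\FF_n$.}
\end{quote}
In particular, no interaction between the pieces is needed. The necessity of the clause is essentially the observation of Martin and Solovay \cite{MS} that amoeba forcing is ccc. The new point is its sufficiency. From maximal antichains of $\FF_n$ we extract a separable part of a measure algebra, and then we retract the whole measure algebra onto that part. The retraction is a form of the known fact that a measure extends from a subalgebra without an increase of type (cf.\ \cite{Plachky}).

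The method also characterizes the algebras that support a non-atomic separable measure (Theorem \ref{nonatomic}). In Section \ref{higher} we use it to recognize the algebras that support a measure of type at most $\kappa$, those that support a homogeneous measure of type $\kappa$, and those that carry only separable measures. Section \ref{versus} explains the failure of the earlier candidates. A condition that only restricts which finite subsets of each piece have a nonzero meet cannot distinguish the Random algebra from an arbitrary approximable algebra.

The isomorphism problem has the opposite outcome. The thesis of \cite{BD} is that it is intractable already for countable algebras. In support of this, that paper studies several equivalence relations close to metric isomorphism and proves that one of them is Borel complete. It leaves open the complexity of metric isomorphism itself on the Cantor algebra, for all measures, for strictly positive ones and for strictly positive non-atomic ones. It also asks whether measures on countable superatomic algebras have a reasonable classification \cite[\S3.4]{BD}. The closest results we know are those of Akin \cite{Akin}, who classified the so-called good measures by their ranges, and of Melleray \cite{Melleray}, whose work gives Borel completeness for simplices of measures in place of single measures.

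In Section \ref{equivalences} we show that all three relations on the Cantor algebra are Borel complete. Mutual embeddability, which differs from isomorphism even for Bernoulli measures \cite{Austin}, turns out to be a complete analytic equivalence relation. Finally, isomorphism is not Borel even on the superatomic algebra of clopen subsets of the ordinal $\om^3+1$, and this height is the least possible. All the proofs are in $\mathsf{ZFC}$.

\section{Basic definitions}\label{definitions}

The letter $\kappa$ denotes an infinite cardinal. For a Boolean algebra $\algb$ we write $\algb^+=\algb\setminus\{\zero\}$. Homomorphisms are only required to preserve finite operations. A \emph{measure} is a finitely additive probability measure, and we say \emph{finite measure} when the normalization is dropped. The algebra $\algb$ \emph{supports} $\mu$ if $\mu$ is strictly positive, that is, positive on $\algb^+$. We call $\mu$ \emph{non-atomic} if $\one$ has finite partitions into elements of arbitrarily small measure. The \emph{type} of $\mu$ is the least infinite $\kappa$ such that $\algb$ has a dense subset of size at most $\kappa$ for the pseudometric $\mu(a\bigtriangleup b)$. Measures of type $\om$ are \emph{separable}.

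We identify $\mu$ with the corresponding Radon measure on the Stone space of $\algb$. The measure algebra $(\algm,\bar\mu)$ of the latter comes with a measure-preserving homomorphism $j\colon\algb\to\algm$ whose range is metrically dense. Let $\algr_\kappa$ be the measure algebra of the usual product measure on $2^\kappa$. For $\kappa=\om$ this measure is denoted by $\lambda$, and $\algr=\algr_\om$ is the \emph{Random algebra}. A finite measure is \emph{homogeneous of type $\kappa$} if its measure algebra is isomorphic to $\algr_\kappa$. The following facts are standard consequences of the theorems of Maharam and Radon--Nikodym (see \cite[Chapters 32 and 33]{Fremlin}).

\begin{enumerate}[(M1)]
\item A finite measure dominated by one of type at most $\kappa$ has type at most $\kappa$.
\item Each of the following properties passes to sums of convergent series of finite measures: having type at most $\kappa$, being non-atomic, being homogeneous of type $\kappa$.
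\item Every measure is a countable sum of homogeneous finite measures and multiples of the two-valued measures $\delta_x$ given by ultrafilters $x$.
\item If $\mu$ is homogeneous and $\nu$ has a smaller type, then $\mu$ and $\nu$ are singular: for every $\eps>0$ there is $a\in\algb$ with $\mu(a)<\eps$ and $\nu(a^c)<\eps$.
\item $\algb$ supports a measure of type at most $\kappa$ if and only if $\algb$ embeds into $\algr_\kappa$.
\end{enumerate}

A \emph{family} is a nonempty subset $\FF$ of $\algb^+$, and for $b\in\FF$ we put $\FF|b=\{a\in\FF\colon a\le b\}$. The \emph{intersection number} $\intn(\FF)$ is the largest $\delta$ such that for all $a_1,\dots,a_k\in\FF$, not necessarily distinct, there is $I\sub\{1,\dots,k\}$ with $|I|\ge\delta k$ and $\bigwedge_{i\in I}a_i\ne\zero$. We write $\inf_\FF\mu$ for $\inf\{\mu(a)\colon a\in\FF\}$. \emph{Kelley's lemma} (\cite{Kelley}, \cite[391I]{Fremlin}) states that
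\[
\intn(\FF)=\max\{\textstyle\inf_\FF\mu\colon\mu\text{ is a measure on }\algb\}.
\]

\begin{defi}
Elements $a,b$ of a family $\FF$ are \emph{compatible in $\FF$} if some member of $\FF$ lies below $a\wedge b$. The \emph{cellularity} $c(\FF)$ is the supremum of the cardinalities of subsets of $\FF$ whose members are pairwise incompatible in $\FF$. The family is \emph{ccc} if $c(\FF)\le\om$.
\end{defi}

So $\FF$ is regarded as a partial order in its own right. A family in a ccc algebra need not be ccc.

For Borel reducibility we refer to \cite{Gao}. An equivalence relation is \emph{Borel complete} if it is Borel bireducible with the isomorphism of countable graphs. An analytic quasi-order (equivalence relation) is \emph{complete} if every analytic quasi-order (equivalence relation) is Borel reducible to it. The \emph{Cantor algebra} $\alg_c$ is the algebra of clopen subsets of $2^\om$. The measures on a countable algebra $\alg$ form a compact subspace of $[0,1]^\alg$, in which strict positivity and non-atomicity are $G_\delta$ conditions. A \emph{metric isomorphism} is a measure-preserving isomorphism of algebras.

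\section{A characterization of separability}\label{characterization}

The aim of this section is the following theorem.

\begin{thm}\label{main}
For a Boolean algebra $\algb$ the following are equivalent.
\begin{enumerate}
\item $\algb$ supports a separable measure.
\item $\algb$ is isomorphic to a subalgebra of the Random algebra.
\item $\algb^+$ is a countable union of ccc families with positive intersection numbers.
\item $\algb^+=\bigcup_{n<\om}\FF_n$, where for each $n$ we have $\intn(\FF_n)>0$ and every uncountable subset of $\FF_n$ contains distinct $a,b$ with $a\wedge b\in\FF_n$.
\end{enumerate}
\end{thm}

We prove the auxiliary results for an arbitrary $\kappa$. The first one is the usual amoeba argument.

\begin{lem}\label{level}
Let $\mu$ be a measure of type at most $\kappa$, let $0<\delta<1$ and let $\GG=\{b\colon\mu(b)>\delta\}$. Then $\intn(\GG)\ge\delta$, and $\GG$ is the union of at most $\kappa$ sets $\CC$ such that $a\wedge b\in\GG$ for all $a,b\in\CC$. In particular, $c(\GG)\le\kappa$.
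\end{lem}

\begin{proof}
The first assertion follows from Kelley's lemma. Fix a metrically dense set $\DD\sub\algb$ of size at most $\kappa$, and for $d\in\DD\cap\GG$ let
\[
\CC_d=\{b\colon\mu(d\setminus b)<(\mu(d)-\delta)/2\}.
\]
If $a,b\in\CC_d$, then $\mu(a\wedge b)\ge\mu(d)-\mu(d\setminus a)-\mu(d\setminus b)>\delta$. Given $b\in\GG$, write $\mu(b)=\delta+3\eta$ and take $d\in\DD$ with $\mu(b\bigtriangleup d)<\eta$. Then $\mu(d)>\delta+2\eta$, so $d\in\GG$ and $b\in\CC_d$.
\end{proof}

In the other direction, a chain condition on a family gives a one-sided approximation of its members, with respect to any measure whatsoever.

\begin{lem}\label{approx}
Let $\mu$ be a measure on $\algb$ and let $\FF$ be a family with $c(\FF)\le\kappa$. There is $\AAA\sub\FF$ of size at most $\kappa$ such that
\[
\inf\{\mu(p\setminus b)\colon p\in\AAA\}=0\quad\text{for every }b\in\FF.
\]
\end{lem}

\begin{proof}
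For $p\in\FF$ let $m(p)=\inf_{\FF|p}\mu$, and for $k<\om$ let
\[
\DD_k=\{p\in\FF\colon\mu(p)<m(p)+2^{-k}\}.
\]
Below every $b\in\FF$ there is a member of $\DD_k$. Indeed, take $b'\in\FF|b$ with $\mu(b')<m(b)+2^{-k}$ and note that $m(b)\le m(b')$.

Let $\AAA_k$ be maximal among the subsets of $\DD_k$ whose members are pairwise incompatible in $\FF$, and put $\AAA=\bigcup_k\AAA_k$. Then $|\AAA|\le\kappa$. Given $b\in\FF$ and $k$, choose $b'\le b$ in $\DD_k$. By maximality there are $p\in\AAA_k$ and $q\in\FF$ with $q\le p\wedge b'$. Hence
\[
\mu(p\setminus b)\le\mu(p)-\mu(q)\le\mu(p)-m(p)<2^{-k}.\qedhere
\]
\end{proof}

This does not bound the type of $\mu$, but it allows us to replace $\mu$ by another measure. We obtain a refinement of Kelley's lemma.

\begin{prop}\label{key}
If $\FF$ is a family with $c(\FF)\le\kappa$, then there is a measure $\nu$ on $\algb$ of type at most $\kappa$ such that $\inf_\FF\nu=\intn(\FF)$.
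\end{prop}

\begin{proof}
Put $\delta=\intn(\FF)$ and take a measure $\mu$ with $\inf_\FF\mu=\delta$. Let $j\colon\algb\to\algm$ be the homomorphism into its measure algebra $(\algm,\bar\mu)$, and let $\AAA$ be given by Lemma \ref{approx}. Denote by $\algn$ the metric closure in $\algm$ of the subalgebra generated by $j[\AAA]$. It has metric density at most $\kappa$. As a closed subalgebra of a probability algebra, it is closed under all suprema and infima taken in $\algm$, and so it is complete.

By Sikorski's theorem \cite{Sikorski}, a homomorphism from a subalgebra into a complete Boolean algebra extends to the whole algebra. So there is a homomorphism $r\colon\algm\to\algn$ which is the identity on $\algn$. Define
\[
\nu(b)=\bar\mu(r(j(b))).
\]
This is a measure on $\algb$. The map $r\circ j$ sends $\algb$, with the pseudometric of $\nu$, isometrically into $\algn$. Thus $\nu$ has type at most $\kappa$.

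Fix $b\in\FF$, choose $p_k\in\AAA$ with $\mu(p_k\setminus b)<2^{-k}$, and let
\[
e=\bigwedge_{n<\om}\ \bigvee_{k\ge n}j(p_k)\in\algn.
\]
Each $p_k$ belongs to $\FF$, so $\bar\mu(e)\ge\delta$. For every $n$ we have $\bar\mu(e\setminus j(b))\le\sum_{k\ge n}2^{-k}$, so $e\le j(b)$. Therefore $e=r(e)\le r(j(b))$ and $\nu(b)\ge\delta$. The inequality $\inf_\FF\nu\le\delta$ holds by Kelley's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (1) and (2) are equivalent by (M5). If $\algb$ supports a separable measure $\mu$, then by Lemma \ref{level} the families $\FF_n=\{b\colon\mu(b)>2^{-n-1}\}$ satisfy (4). Clearly (4) implies (3). Assume that families $\FF_n$ witness (3). Proposition \ref{key} gives separable measures $\nu_n$ with $\inf_{\FF_n}\nu_n>0$. Then $\sum_n2^{-n-1}\nu_n$ is strictly positive, and it is separable by (M2).
\end{proof}

It is essential in (4) that the meet stays in the same family. For any measure, among infinitely many elements of measure greater than $\delta$ there are two whose meet has measure greater than $\delta^2/2$. So with $a\wedge b\in\FF_{n+1}$ in place of $a\wedge b\in\FF_n$ we would only recover Kelley's condition.

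We turn to non-atomic measures. Call a family $\FF$ \emph{nowhere centred} if below every $b\in\FF$ there are finitely many members of $\FF$ whose meet is $\zero$.

\begin{thm}\label{nonatomic}
A Boolean algebra $\algb$ supports a non-atomic separable measure if and only if $\algb^+$ is a countable union of nowhere centred ccc families with positive intersection numbers.
\end{thm}

We need to know when a part of a measure can be discarded.

\begin{lem}\label{discard}
Let $\FF$ be a family and let $\nu=\rho+\sum_{i<\om}\sigma_i$, where $\nu$, $\rho$ and all $\sigma_i$ are finite measures. If $\inf_{\FF|b}\sigma_i=0$ for all $b\in\FF$ and $i<\om$, then $\inf_\FF\rho=\inf_\FF\nu$.
\end{lem}

\begin{proof}
Let $b\in\FF$ and $\eps>0$. Take $k\ge1$ with $\sum_{i\ge k}\sigma_i(\one)<\eps$, and choose $b\ge b_0\ge\dots\ge b_{k-1}$ in $\FF$ with $\sigma_i(b_i)<\eps/k$. Then $\rho(b)\ge\rho(b_{k-1})\ge\nu(b_{k-1})-2\eps\ge\inf_\FF\nu-2\eps$.
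\end{proof}

\begin{proof}[Proof of Theorem \ref{nonatomic}]
Suppose that $\mu$ is non-atomic and $\mu(b)>\delta>0$. Partition $\one$ into $a_1,\dots,a_k$ of measure less than $\mu(b)-\delta$. The elements $b\setminus a_i$ have measure greater than $\delta$ and their meet is $\zero$. So the families in Lemma \ref{level} are nowhere centred, which proves necessity.

Conversely, let $\FF_n$ be families as in the statement, and take separable measures $\nu_n$ with $\inf_{\FF_n}\nu_n>0$. Write $\nu_n$ as the sum of a non-atomic finite measure $\rho_n$ and countably many multiples of measures $\delta_x$. No set $\FF_n|b$ is contained in an ultrafilter, so Lemma \ref{discard} gives $\inf_{\FF_n}\rho_n>0$. By (M1) and (M2), the normalization of $\sum_n2^{-n}\rho_n$ is as required.
\end{proof}

The same proof works with the words ``separable'' and ``ccc'' deleted. This gives a criterion for non-atomic measures which, unlike the one in \cite{DzP}, treats each piece separately.

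A result of Jech, based on the method of Kalton and Roberts, lets us remove intersection numbers from Theorem \ref{main}.

\begin{cor}\label{order}
A Boolean algebra $\algb$ embeds into the Random algebra if and only if $\algb^+$ is the union of an increasing sequence of upward closed families $\FF_n$ such that for every $n$:
\begin{enumerate}[(a)]
\item the pairwise disjoint subsets of $\FF_n$ have bounded finite size;
\item if $a\vee b\in\FF_n$, then $a\in\FF_{n+1}$ or $b\in\FF_{n+1}$;
\item $\FF_n$ is ccc.
\end{enumerate}
\end{cor}

\begin{proof}
If $\mu$ is strictly positive and separable, take $\FF_n=\{b\colon\mu(b)>2^{-n-1}\}$. Conversely, by \cite[Lemma 5.1]{Jech} conditions (a) and (b) on such a sequence imply that $\intn(\FF_n)>0$ for all $n$. Now apply Theorem \ref{main}.
\end{proof}

The problem was originally considered for compact spaces, and zero-dimensionality plays no role.

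\begin{cor}\label{compact}
A compact Hausdorff space $K$ has a strictly positive Radon probability measure $\mu$ with $L_1(\mu)$ separable if and only if the collection of its nonempty open sets is a countable union of ccc families with positive intersection numbers.
\end{cor}

\begin{proof}
For necessity, apply Lemma \ref{level} to the algebra of Borel sets and keep only the open members of each $\GG$. The resulting families are ccc because open sets are closed under finite intersections. For sufficiency, Proposition \ref{key} applied in $\PP(K)$ gives, after summation, a separable measure $\nu$ on $\PP(K)$ which is positive on nonempty open sets. Let $\mu$ be the Radon measure representing the functional $f\mapsto\int f\,d\nu$ on $C(K)$. It is strictly positive. The simple functions, and hence all bounded functions, form a separable space for the seminorm $\int|f|\,d\nu$. So its subspace $C(K)$ is separable, and so is the completion $L_1(\mu)$ of that subspace.
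\end{proof}

\section{Higher cardinal versions}\label{higher}

For a family $\FF$ with $\intn(\FF)>0$ define
\[
t(\FF)=\min\{\kappa\colon\FF\sub\GG\text{ for some family }\GG\text{ with }\intn(\GG)>0\text{ and }c(\GG)\le\kappa\}.
\]
This cardinal is a combinatorial counterpart of the Maharam type. Together with Theorem \ref{nonatomic}, part (3) of the next theorem solves the recognition problem for each homogeneous building block in Maharam's theorem. Part (2) with $\kappa=\om$ describes the algebras that carry only separable measures.

\begin{thm}\label{types}
Let $\algb$ be a Boolean algebra.
\begin{enumerate}
\item $\algb$ supports a measure of type at most $\kappa$ if and only if $\algb^+=\bigcup_{n<\om}\FF_n$, where $\intn(\FF_n)>0$ and $c(\FF_n)\le\kappa$ for all $n$.
\item All measures on $\algb$ have type at most $\kappa$ if and only if $t(\FF)\le\kappa$ for every family $\FF$ with $\intn(\FF)>0$.
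\item For $\kappa>\om$, $\algb$ supports a homogeneous measure of type $\kappa$ if and only if $\algb^+=\bigcup_{n<\om}\FF_n$, where $\one\in\FF_n$, $\intn(\FF_n)>0$ and $t(\FF_n|b)=\kappa$ for all $n$ and all $b\in\FF_n$.
\end{enumerate}
\end{thm}

\begin{lem}\label{t}
\begin{enumerate}[(a)]
\item If $\intn(\FF)>0$, then $t(\FF)$ is the least type of a measure $\nu$ with $\inf_\FF\nu>0$.
\item If $\mu$ is homogeneous of type $\kappa$, $0<\delta<1$ and $\FF=\{a\colon\mu(a)>\delta\}$, then $t(\FF|b)=\kappa$ for every $b\in\FF$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\inf_\FF\nu>\delta>0$, then $\FF\sub\{a\colon\nu(a)>\delta\}$, so by Lemma \ref{level} the type of $\nu$ is at least $t(\FF)$. Proposition \ref{key}, applied to a family $\GG$ witnessing the value of $t(\FF)$, shows that this bound is attained.

(b) By (a) we have $t(\FF|b)\le\kappa$. Suppose that $\nu$ has type less than $\kappa$ and $0<\eps<\mu(b)-\delta$. For $a$ as in (M4) we have $b\setminus a\in\FF|b$ and $\nu(b\setminus a)<\eps$. So $\inf_{\FF|b}\nu=0$, and we apply (a) again.
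\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Part (1) follows from Lemma \ref{level} and Proposition \ref{key} exactly as Theorem \ref{main} does.

In (2), necessity follows from Lemma \ref{t}(a). If some measure has type greater than $\kappa$, then by (M2) and (M3) there is a homogeneous such measure $\mu$. By Lemma \ref{t}(b) with $b=\one$, the family $\FF=\{a\colon\mu(a)>1/2\}$ then has $t(\FF)>\kappa$.

In (3), necessity follows from Lemma \ref{t}(b). For sufficiency, note that $t(\FF_n)=\kappa$ and take $\nu_n$ of type $\kappa$ with $\inf_{\FF_n}\nu_n>0$. By (M1)--(M3) we can write $\nu_n=\rho_n+\sum_i\sigma_{n,i}$, where $\rho_n$ is zero or homogeneous of type $\kappa$, and each $\sigma_{n,i}$ has type less than $\kappa$. Lemma \ref{t}(a) gives $\inf_{\FF_n|b}\sigma_{n,i}=0$ for all $b\in\FF_n$, so $\inf_{\FF_n}\rho_n>0$ by Lemma \ref{discard}. The normalization of $\sum_n2^{-n}\rho_n$ is strictly positive and homogeneous of type $\kappa$.
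\end{proof}

\section{Separability versus approximability}\label{versus}

The new clause in Theorem \ref{main} asks whether a meet belongs to the family, while the classical conditions only ask whether meets are nonzero. We show that conditions of the classical kind cannot succeed.

Say that a sequence $f_1,\dots,f_k$ in one algebra \emph{matches} a sequence $g_1,\dots,g_k$ in another if $\bigwedge_{i\in I}g_i=\zero$ implies $\bigwedge_{i\in I}f_i=\zero$ for every $I\sub\{1,\dots,k\}$. A property $P$ of families is an \emph{intersection property} if a family $\GG$ has $P$ whenever there is a family $\FF$ with $P$ such that every finite sequence in $\GG$ is matched by one in $\FF$. Examples are being centred, being $n$-linked, having no $n$ pairwise disjoint members, and any lower bound on the intersection number. An algebra $\algb$ is \emph{$\sigma$-$P$} if $\algb^+$ is a countable union of families with $P$. Recall that $\algb$ is approximable if for every $\eps>0$ the set $\algb^+$ is a countable union of families with intersection numbers at least $1-\eps$.

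\begin{thm}\label{noint}
If $P$ is an intersection property and the Random algebra is $\sigma$-$P$, then every approximable algebra is $\sigma$-$P$. Consequently, no conjunction of conditions of this form characterizes the algebras that support a separable measure.
\end{thm}

\begin{proof}
Let $\algr^+=\bigcup_n\FF_n$, where each $\FF_n$ has $P$. It is enough to find $n$ such that every family with intersection number at least $1-2^{-n-2}$ has $P$. Suppose that for every $n$ there is a counterexample $\GG_n$.

Fix $n$. Some sequence $g_1,\dots,g_k$ in $\GG_n$ is not matched in $\FF_n$. By Kelley's lemma, the finite algebra generated by $g_1,\dots,g_k$ carries a measure which is at least $1-2^{-n-2}$ on each $g_i$. Let $h$ be a measure-preserving homomorphism of this finite algebra into $(\algr,\lambda)$. If each $h(g_i)$ were above some $f_i\in\FF_n$, then $f_1,\dots,f_k$ would match $g_1,\dots,g_k$. So one of the elements $h(g_i)$, call it $b_n$, is above no member of $\FF_n$.

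The element $\bigwedge_nb_n$ has measure at least $1/2$ and belongs to no $\FF_n$, a contradiction. The last assertion follows because there is an approximable algebra which supports no separable measure \cite{DzP}.
\end{proof}

\section{Equivalences of measures on countable algebras}\label{equivalences}

In this section we work with Stone spaces, so that metric isomorphisms become measure-preserving homeomorphisms.

\subsection{Metric isomorphism of measures on $\alg_c$.}

\begin{thm}\label{complete}
Metric isomorphism is Borel complete on each of the following classes of measures on $\alg_c$: all measures, strictly positive measures, strictly positive non-atomic measures, and strictly positive non-atomic measures with dyadic rational values.
\end{thm}

The proof uses a measure-preserving variant of the Knaster--Reichbach theorem \cite{KR}. For related results on the Hilbert cube see \cite{OP}, and for homeomorphisms that only preserve null sets see \cite{HV}.

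\begin{lem}\label{extension}
Let $K,L\sub2^\om$ be closed $\lambda$-null sets.
\begin{enumerate}[(a)]
\item Every homeomorphism $h\colon K\to L$ extends to a $\lambda$-preserving homeomorphism of $2^\om$.
\item Every continuous $g\colon K\to2^\om$ extends to a continuous $\lambda$-preserving map $2^\om\to2^\om$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Call clopen sets $U,V$ \emph{paired} if $\lambda(U)=\lambda(V)>0$ and $h[U\cap K]=V\cap L$. Suppose that they are paired and that $U$ is split into nonempty clopen sets $U_0,U_1$. The sets $E_i=h[U_i\cap K]$ are closed, disjoint and null. So for large $n$ the following hold: $U_0$, $U_1$ and $V$ are unions of cylinders of length $n$, no such cylinder meets both $E_0$ and $E_1$, and those that meet $E_i$ have total measure less than $\lambda(U_i)$. By distributing the remaining cylinders of $V$, we split $V$ into $V_0\supseteq E_0$ and $V_1\supseteq E_1$ with $\lambda(V_i)=\lambda(U_i)$. Then $U_i,V_i$ are paired. The same works with the roles of $U$ and $V$ exchanged.

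Going back and forth from the pair $2^\om,2^\om$, we build two refining sequences of clopen partitions, with paired cells and with meshes tending to $0$. They determine a $\lambda$-preserving homeomorphism $H$. For $x\in K$ the points $H(x)$ and $h(x)$ lie in the same cell at every stage, so they are equal.

(b) Identify $(2^\om\times2^\om,\lambda\times\lambda)$ with $(2^\om,\lambda)$. The map $x\mapsto(g(x),x)$ is a homeomorphism of $K$ onto a closed null set. Extend it by (a) and compose with the first projection.
\end{proof}

For a Cantor space $Y$ and a closed $L\sub Y$, let $D(Y,L)$ be the space obtained by gluing two copies of $Y$ along $L$. It is again a Cantor space. Its clopen algebra consists of the pairs $(U_0,U_1)$ of clopen subsets of $Y$ with $U_0\cap L=U_1\cap L$. This is an atomless subalgebra of a fixed countable algebra, and it depends on $L$ in a Borel way. The usual back-and-forth construction, with the least possible choice at each step, identifies it with $\alg_c$ in a Borel way. We use this identification without further comment. Fix also a $\lambda$-null Cantor set $N\sub2^\om$.

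\begin{proof}[Proof of Theorem \ref{complete}]
A measure $\mu$ is coded by the countable structure consisting of $\alg_c$ and the predicates $\{a\colon\mu(a)>q\}$ for rational $q$. This gives the upper bound. By the theorem of Camerlo and Gao \cite{CG}, homeomorphism of nonempty closed subsets of $N$ is Borel complete. We reduce it to metric isomorphism on the smallest of the four classes.

For a nonempty closed $K\sub N$ define a measure on $D(2^\om,K)$ by
\[
\mu_K(U_0,U_1)=\tfrac14\lambda(U_0)+\tfrac34\lambda(U_1).
\]
It is strictly positive and non-atomic, and it has dyadic values. If $K$ and $L$ are homeomorphic, we apply the extension from Lemma \ref{extension}(a) on both copies and obtain an isomorphism of $\mu_K$ and $\mu_L$.

To recover $K$ from $\mu_K$, consider the set $O$ of points with a neighbourhood all of whose clopen subsets have measure in $3\mathbb Z[\frac12]$. Every point of the second copy outside $K$ belongs to $O$. No point of the first copy does. Indeed, $K$ is nowhere dense, so each neighbourhood of such a point contains a set $(U,\emptyset)$, where $U$ is a cylinder disjoint from $K$, and the measure of this set is a power of $1/2$. Hence $O$ is the second copy with $K$ removed, and its boundary is $K$. So if $\mu_K$ and $\mu_L$ are isomorphic, then $K$ and $L$ are homeomorphic.
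\end{proof}

\subsection{Embeddability of measures on $\alg_c$.}

Write $\mu\sqsubseteq\nu$ if $(\alg_c,\mu)$ is metrically isomorphic to a subalgebra of $(\alg_c,\nu)$. This is an analytic quasi-order. For strictly positive measures it says that $\mu$ is the image of $\nu$ under a continuous map.

\begin{thm}\label{embed}
On strictly positive non-atomic measures on $\alg_c$, the relation $\sqsubseteq$ is a complete analytic quasi-order. Hence mutual embeddability is a complete analytic equivalence relation.
\end{thm}

Fix an analytic quasi-order $R$ on $2^\om$. By the normal form theorem of Louveau and Rosendal \cite[Theorem 2.4]{LR}, there is a tree $S$ on $2\times2\times\om$ such that:
\begin{itemize}
\item $x\,R\,y$ if and only if there is $\alpha\in\om^\om$ with $(x|n,y|n,\alpha|n)\in S$ for all $n$;
\item $(u,u,s)\in S$ whenever $|u|=|s|$;
\item if $(u,v,s)\in S$ and $(v,w,s')\in S$, then $(u,w,s+s')\in S$, where the addition is coordinatewise.
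\end{itemize}
Let $\Sigma=(2\times\om)^{<\om}$. For $x\in2^\om$ consider the tree $T_x=\{(u,s)\in\Sigma\colon(u,x|n,s)\in S\text{ for }n=|u|\}$ and the following closed subsets of $2^\Sigma$, where $u\in2^{<\om}$ and $n<\om$:
\begin{align*}
K(x)&=\{z\in2^\Sigma\colon z(\emptyset)=1\text{ and }z(t)=0\text{ for all }t\notin T_x\},\\
V_u(x)&=\{z\in K(x)\colon z(u,s)=0\text{ for all }s\in\om^{|u|}\},\\
W_n(x)&=\{z\in K(x)\colon z(t)=z(t|n)\text{ for all }t\in T_x\text{ of length }n+1\}.
\end{align*}
Call a continuous map $g\colon K(y)\to K(x)$ \emph{admissible} if it sends each $V_u(y)$ into $V_u(x)$ and each $W_n(y)$ into $W_n(x)$.

\begin{lem}\label{admissible}
$x\,R\,y$ if and only if there is an admissible map $K(y)\to K(x)$.
\end{lem}

\begin{proof}
Suppose that $\alpha$ witnesses $x\,R\,y$. The formula $f(u,s)=(u,s+\alpha|n)$, where $n=|s|$, defines a map $T_x\to T_y$ which preserves lengths, initial segments and first coordinates. Let $g(z)$ be equal to $z\circ f$ on $T_x$ and to $0$ elsewhere. Then $g$ is admissible.

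Conversely, let $g$ be admissible. The nodes $t_n=(x|n,0^n)$ belong to $T_x$. The function $c_n(z)=g(z)(t_n)$ is continuous on $K(y)$, so it depends only on the coordinates in a finite set $D_n\sub T_y$. Let
\[
P_n=\{t|n\colon t\in D_n,\ |t|\ge n\}.
\]
Define $z_n\in K(y)$ by declaring, for $t\in T_y$, that $z_n(t)=1$ if and only if $t|k\in P_k$ whenever $1\le k\le\min(n,|t|)$.

Since $z_n\in W_n(y)$, we have $c_{n+1}(z_n)=c_n(z_n)$. Since $z_n$ and $z_{n+1}$ agree on $D_{n+1}$, we have $c_{n+1}(z_{n+1})=c_{n+1}(z_n)$. By induction $c_n(z_n)=c_0(z_0)=1$. Thus $g(z_n)\notin V_{x|n}(x)$, and so $z_n\notin V_{x|n}(y)$. This means that there is a node $t=(x|n,s)\in T_y$ with $t|k\in P_k$ for $1\le k\le n$. The sets $P_k$ are finite, so K\"onig's lemma gives $\alpha$ with $(x|n,\alpha|n)\in T_y$ for all $n$. Hence $x\,R\,y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Identify $2^\Sigma$ with the null set $N$. List the symbols $K$, $V_u$, $W_n$ in a sequence $(K_i)_{i<\om}$ in which each of them appears infinitely often, and put $K_\om=K$. Let $Y=(\om+1)\times2^\om$ and
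\[
L_x=\bigcup_{i\le\om}\{i\}\times K_i(x),\qquad X_x=D(Y,L_x).
\]
The set $\{(x,p)\colon p\in L_x\}$ is closed, so $x\mapsto L_x$ is Borel. For $i<\om$ and $e<2$ let $C^x_{i,e}\sub X_x$ be the set $\{i\}\times2^\om$ in the copy number $e$.

Choose positive reals $w_{i,e}$, for $i<\om$ and $e<2$, with sum $1$, so that these numbers together with the two sums $\bar w_e=\sum_iw_{i,e}$ are linearly independent over $\mathbb Q$. For this, take two sequences decreasing to $0$ whose terms are jointly independent, pass to consecutive differences, and normalize. Let $\mu_x$ be the measure on $X_x$ which is equal to $w_{i,e}\lambda$ on $C^x_{i,e}$. It is strictly positive and non-atomic, and it depends on $x$ in a Borel way. We show that $x\,R\,y$ if and only if $\mu_x\sqsubseteq\mu_y$.

If $x\,R\,y$, take an admissible $g\colon K(y)\to K(x)$ and extend it to a map $G$ as in Lemma \ref{extension}(b). The map $(i,z)\mapsto(i,G(z))$ sends $L_y$ into $L_x$. Applied on both copies, it induces a continuous measure-preserving map $X_y\to X_x$.

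Now let $\pi\colon X_y\to X_x$ be continuous and measure-preserving.
\medskip

CLAIM. $\pi[C^y_{i,e}]\sub C^x_{i,e}$ for all $i<\om$ and $e<2$.
\medskip

Let $B$ be a clopen set in one of our spaces, with sections $B_{j,d}\sub2^\om$ for $j\le\om$ and $d<2$. We have $B_{j,d}=B_{\om,d}$ for almost all $j$, and the measure of $B$ is the finite rational combination
\[
\sum_{d<2}\Big(\lambda(B_{\om,d})\,\bar w_d+\sum_{j<\om}\big(\lambda(B_{j,d})-\lambda(B_{\om,d})\big)w_{j,d}\Big).
\]
By independence, it belongs to $\mathbb Qw_{i,e}$ exactly when all the sections other than $B_{i,e}$ are empty. The open set $C^x_{i,e}\setminus L_x$ is the union of all such $B$. So its preimage under $\pi$ is contained in $C^y_{i,e}$. This preimage has measure $w_{i,e}$, so it is dense in $C^y_{i,e}$, and the Claim follows by continuity.
\medskip

Intersecting the two copies, we see that $\pi$ sends $\{i\}\times K_i(y)$ into $\{i\}\times K_i(x)$ for $i<\om$. Each symbol is repeated infinitely often, so in the limit $\pi$ also sends $\{\om\}\times K_i(y)$ into $\{\om\}\times K_i(x)$. Hence the formula $\pi(\om,z)=(\om,g(z))$ defines an admissible map $g\colon K(y)\to K(x)$, and $x\,R\,y$ by Lemma \ref{admissible}.
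\end{proof}

\subsection{Measures on superatomic algebras.}

The Stone space $X$ of a countable superatomic algebra is countable. A measure on it is given by the masses of points, and it is strictly positive when all isolated points have positive mass. We write $X^{(r)}$ for the $r$-th Cantor--Bendixson derivative. By the Mazurkiewicz--Sierpi\'nski theorem \cite{MaSi}, a countable compact space whose third derivative is a singleton is homeomorphic to $\om^3+1$.

\begin{thm}\label{superatomic}
Let $\alg$ be a countable superatomic algebra with Stone space $X$. If $X^{(3)}=\emptyset$, then metric isomorphism of strictly positive measures on $\alg$ is Borel. Otherwise it is complete analytic as a set of pairs, and so it is not Borel.
\end{thm}

\begin{proof}[Proof for $X^{(3)}=\emptyset$]
Call a clopen set $U$ \emph{primitive of rank $r$} if $U^{(r)}$ consists of one point, the \emph{top} of $U$. The space $X$ is a finite disjoint union of primitive sets, and it has only countably many clopen partitions. So it suffices to show, for primitive $U,V$ of the same rank $r\le2$, that the existence of an isomorphism between $(U,\mu)$ and $(V,\nu)$ is a Borel property of $(\mu,\nu)$.

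The \emph{profile} of a clopen set assigns to each $t>0$ the finite number of its isolated points of mass $t$. For $r\le1$, the profile and the mass of the top form a complete invariant. The \emph{germ} of a point of rank $1$ consists of its mass and of the profile of a primitive neighbourhood of rank $1$, taken modulo changes at finitely many arguments. For $r=2$ we claim that an isomorphism exists if and only if the tops have the same mass, the profiles agree, and every germ occurs equally often in $U$ and in $V$. These conditions are Borel and necessary.

Assume that they hold, and let $W\sub U$ be primitive of rank at most $1$. Then $V$ contains a clopen set $W'$ isomorphic to $W$. For rank $0$ this is clear. For rank $1$, take a primitive subset of $V$ of rank $1$ whose top has the right germ, and correct its profile by adding and removing finitely many isolated points. There are enough points for this, since the profile of $W$ is bounded by that of $V$. The sets $U\setminus W$ and $V\setminus W'$ again satisfy the conditions. Going back and forth, we partition $U$ and $V$ without their tops into corresponding isomorphic clopen sets. The resulting map extends to the one-point compactifications $U$ and $V$.
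\end{proof}

In the remaining case we colour the isolated points by their masses and place a conveyor belt along each edge of a tree. The belts can carry a surplus sequence of points from the root to infinity exactly when the tree has an infinite branch.

\begin{proof}[Proof for $X^{(3)}\ne\emptyset$]
The relation is analytic, and we reduce to it the complete analytic set of trees on $\om$ with an infinite branch. For nonempty $v\in\om^{<\om}$ let $v^-$ be its immediate predecessor. Assign to such $v$ distinct positive even numbers $n_v$ which increase along branches. Take isolated points
\[
x(v,l,j,k),\qquad v\ne\emptyset,\quad l,j\in\mathbb Z,\quad|l|\le n_v,\quad k\ge\max(n_v,|j|).
\]
We form one-point compactifications at three levels.
\begin{itemize}
\item For fixed $v$ and $j$, the points $x(v,l,j,k)$ with $l\ge0$ are compactified by a point $y^+(v,j)$, giving a space $C^+(v,j)$. Those with $l<0$ are compactified by $y^-(v,j)$, giving $C^-(v,j)$.
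\item For $u\in\om^{<\om}$, take the topological sum of the spaces $C^\pm(u,j)$ with $j\ge0$ (if $u\ne\emptyset$) and the spaces $C^\pm(v,j)$ with $v^-=u$ and $j<0$. It is compactified by a point $p_u$, giving the \emph{block} $B_u$.
\item The sum of all blocks is compactified by a point $\infty$.
\end{itemize}
Finally, add isolated points $z_k$ for $k<\om$. We obtain two spaces on the same set: $Y_0$, in which $z_k\to p_\emptyset$, and $Y_1$, in which $z_k\to\infty$. Both are homeomorphic to $\om^3+1$.

Give colour $k$ to $z_k$ and to all points $x(v,l,j,k)$. Each colour is used finitely many times. So there is a positive summable function $m$ on our set such that two different points have the same value exactly when they are isolated and have the same colour. For a nonempty tree $T\sub\om^{<\om}$, let $m_T$ be $0$ at the points $y^\pm(v,j)$ with $v\in T$, and equal to $m$ elsewhere.
\medskip

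CLAIM 1. If $T$ has an infinite branch, then some homeomorphism $h\colon Y_0\to Y_1$ preserves $m_T$.
\medskip

Let $\emptyset=v_0,v_1,\dots$ be the branch, and write $n_i=n_{v_i}$ for $i\ge1$. Put $h(y^\pm(v_i,j))=y^\pm(v_i,j\pm1)$. For a colour $k$, let $r$ be the number of indices $i\ge1$ with $n_i\le k$, and abbreviate $x(v_i,l,j,k)$ to $[i,l,j]$. For $1\le i\le r$ and $1\le l\le n_i$, let $h$ act as the cycle
\[
[i,l,-k]\to\dots\to[i,l,k]\to[i,-l,k]\to\dots\to[i,-l,-k]\to[i,l,-k],
\]
where the last coordinate changes by one at each omitted step. If $r\ge1$, let $h$ also act as the cycle
\[
z_k\to[1,0,-k]\to\dots\to[1,0,k]\to[2,0,-k]\to\dots\to[r,0,k]\to z_k.
\]
All other points are fixed. Then $h$ is a bijection preserving $m_T$. By compactness it remains to check that it is continuous at the points $y^\pm(v_i,j)$, $p_{v_i}$ and $\infty$.

Almost all points of $C^\pm(v_i,j)$ go into $C^\pm(v_i,j\pm1)$, which gives continuity at $y^\pm(v_i,j)$. Next, consider a sequence of distinct moved points converging to $p_{v_i}$. It consists of points of $C^\pm(v_i,j)$ with $j\to+\infty$ (of points $z_k$, if $i=0$) and points of $C^\pm(v_{i+1},j)$ with $j\to-\infty$. On these points $h$ keeps the node and changes $j$ by at most one, except at $x(v_i,0,k,k)$ (at $z_k$, if $i=0$). The exceptional point goes to $x(v_{i+1},0,-k,k)$ once $k\ge n_{i+1}$. So the images converge to $p_{v_i}$. Finally, $h$ is the identity on the blocks off the branch, and for $i\ge1$
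\[
h[B_{v_i}]\sub B_{v_{i-1}}\cup B_{v_i}\cup B_{v_{i+1}}\cup\{z_k\colon k<\om\}.
\]
As $h$ is injective and $z_k\to\infty$ in $Y_1$, it is continuous at $\infty$.
\medskip

CLAIM 2. If a homeomorphism $h\colon Y_0\to Y_1$ preserves $m_T$, then $T$ has an infinite branch.
\medskip

Such an $h$ preserves colours. It fixes $\infty$, every $p_u$, and every $y^\pm(v,j)$ with $v\notin T$. For large $k$, a primitive neighbourhood of rank $1$ of $y^+(v,j)$ has $n_v+1$ points of colour $k$, and one of $y^-(v,j)$ has $n_v$ such points. These numbers determine $v$ and the sign. So $h$ sends $y^\pm(v,j)$ to some $y^\pm(v,j')$.

Call $v$ \emph{active} if $h$ moves some $y^\pm(v,j)$ from one of the blocks $B_v$, $B_{v^-}$ to the other. Active nodes belong to $T$. Since $h$ and $h^{-1}$ are continuous at $p_u$, only finitely many points of rank $1$ leave or enter $B_u$. So the set $D$ of those $u$ all of whose nonempty initial segments are active is a finitely branching subtree of $T$.

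Suppose that $D$ is finite. Then $B=\bigcup_{u\in D}B_u$ is clopen in $Y_1$, and $B'=B\cup\{z_k\colon k<\om\}$ is clopen in $Y_0$. If exactly one of $v,v^-$ belongs to $D$, then $v$ is not active. So the clopen sets $h[B']$ and $B$ have the same non-isolated points, and they differ by a finite set. But in every colour $h[B']$ has one point more than $B$, a contradiction. Hence $D$ is infinite, and Claim 2 follows from K\"onig's lemma.
\medskip

Since $X$ is countable and $X^{(3)}\ne\emptyset$, there is a clopen $U\sub X$ homeomorphic to $\om^3+1$. Give the points of $X\setminus U$ distinct positive summable masses outside the range of $m$. For $e<2$, transfer $m_T$ to $U$ by a fixed homeomorphism $Y_e\to U$ and normalize. We obtain strictly positive measures $\mu^0_T$ and $\mu^1_T$ on $X$, with the same normalizing constant, which depend continuously on $T$. An isomorphism between them must fix $X\setminus U$ pointwise. By the two Claims, they are isomorphic if and only if $T$ has an infinite branch.
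\end{proof}

\subsection{Problems}

Theorem \ref{superatomic} rules out a classification by reals, by countable sets of reals, or by any other invariants that are computed and compared in a Borel way. It does not determine the exact degree of the relation.

\begin{problem}
Is there a countable superatomic Boolean algebra on which metric isomorphism of strictly positive measures is Borel complete?
\end{problem}

\end{document}
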